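\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Tu}{\mathcal{T}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[The shape theorem on RGGs under optimal conditions]{The shape theorem on random geometric graphs: optimal conditions and a subdiffusive error}
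\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{First-passage percolation; Gilbert graph; time constant; moment conditions; fluctuation exponent}
\subjclass[2020]{Primary: 60K35; Secondary: 60D05, 60F15}

\begin{document}

\begin{abstract}
Consider first-passage percolation with i.i.d.\ passage times on the infinite component of a supercritical random geometric graph in $\R^d$, $d\ge2$. We prove that the shape theorem holds if and only if the atom at zero is below the bond percolation threshold of the graph and the passage times have a finite moment of order $d$. Under the first condition alone, the set reached at time $t$ is within Hausdorff distance $t^\chi$ of a Euclidean ball, for some $\chi<1/2$. For every $\alpha\in[\chi,1]$, the inclusions of the shape theorem then hold with an error $o(t^\alpha)$ if and only if the moment of order $d/\alpha$ is finite.
\end{abstract}

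\maketitle

\section{Introduction, main results and examples}

First-passage percolation (FPP), which goes back to Hammersley and Welsh \cite{HW}, turns a graph into a random metric space by giving each edge a random length; see \cite{ADH} for a survey. On $\Z^d$ the hypotheses of the shape theorem are known exactly, by the work of Cox and Durrett \cite{CD} and Kesten \cite{Kesten}. The atom at zero must be below the bond percolation threshold, and the minimum of $2d$ independent passage times must have a finite moment of order $d$.

We study FPP on the random geometric graph (RGG) $\G_{\lambda,r}$ in $\R^d$, $d\ge2$. Its vertices form a Poisson process of intensity $\lambda$, and two vertices are adjacent when their Euclidean distance is less than $r$. For $r$ above the critical radius $r_c(\lambda)$ there is a.s.\ a unique infinite component $\Hh$. The edges carry independent copies $\tau_e$ of a random variable $\tau$ with values in $[0,\infty)$, and the passage time of a path $\gamma$ is $T(\gamma)=\sum_{e\in\gamma}\tau_e$. For $x\in\R^d$ let $q(x)$ be the nearest vertex of $\Hh$, and let $T(x,y)$ be the infimum of $T(\gamma)$ over the paths from $q(x)$ to $q(y)$. With $o$ the origin, put
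\[
T(x)=T(o,x),\qquad H_t=\{x\in\R^d:T(x)\le t\}.
\]
We write $|\cdot|$ for the Euclidean norm, $B_s(x)$ for the open ball of radius $s$ about $x$, $B_s=B_s(o)$, and $\upsilon_d$ for the volume of $B_1$.

The shape theorem is the assertion that, for some $\varphi\in(0,\infty)$, almost surely and for every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:shape}
(1-\varepsilon)B_\varphi\subseteq t^{-1}H_t\subseteq(1+\varepsilon)B_\varphi\qquad\text{for all large }t.
\end{equation}
Coletti, de Lima, Hinsen, Jahnel and Valesin \cite{CLHJV} proved it when $\p(\tau=0)<1/(\upsilon_dr^d\lambda)$ and $\E[\tau^\eta]<\infty$ for some $\eta>2d+2$. De Lima and Valesin \cite{LV} showed that $\varepsilon$ can be replaced by $Ct^{-1/2}\log t$ when $\p(\tau=0)=0$ and $\tau$ has an exponential moment. They left open the sharpness of their conditions.

Our first result gives the exact conditions. Let $p_c$ be the infimum of those $p$ for which, with positive probability, there is an infinite open cluster when each edge of $\G_{\lambda,r}$ is declared open independently with probability $p$.

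\begin{theorem}[Optimal shape theorem]\label{thm:shape}
Let $d\ge2$ and $r>r_c(\lambda)$. For every law of $\tau$ there is $\mu\in[0,\infty)$ such that $T(x)/|x|\to\mu$ in probability as $|x|\to\infty$. The constant $\mu$ is positive if and only if
\begin{equation}\label{B1}\tag{$B_1$}
\p(\tau=0)<p_c,
\end{equation}
and the convergence is almost sure if and only if
\begin{equation}\label{B2}\tag{$B_2$}
\E[\tau^d]<\infty.
\end{equation}
Consequently, \eqref{eq:shape} holds if and only if both \eqref{B1} and \eqref{B2} hold, and then $\varphi=1/\mu$.
\end{theorem}

In contrast with the lattice, \eqref{B2} involves a single passage time. The reason is that $\Hh$ has a positive density of vertices of degree one, however large $\lambda$ is. We illustrate the two conditions before turning to the error term.

\begin{example}[Bernoulli passage times]
Let $\p(\tau=0)=p=1-\p(\tau=1)$. The shape theorem holds on the whole interval $0\le p<p_c$, while \cite{CLHJV} stops at the branching process lower bound $1/(\upsilon_dr^d\lambda)$ for $p_c$. For $p\ge p_c$, the critical point included, $T(x)/|x|\to0$ a.s.
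\end{example}

\begin{example}[Pareto passage times]\label{ex:pareto}
Let $\p(\tau>s)=s^{-\nu}$ for $s\ge1$. Then $0<\mu<\infty$ for every $\nu>0$, and the shape theorem holds exactly when $\nu>d$.
\end{example}

Our second result takes the error below the scale $\sqrt t$ and identifies the moment needed for each rate.

\begin{theorem}[Subdiffusive error under optimal moments]\label{thm:rate}
Let $d\ge2$ and $r>r_c(\lambda)$, assume only \eqref{B1}, and put $\varphi=1/\mu$. There is $\chi\in(0,1/2)$ with the following properties.
\begin{enumerate}[(a)]
\item Almost surely, for all large $t$, the Hausdorff distance between $H_t$ and $B_{\varphi t}$ is at most $t^\chi$.
\item Let $\alpha\in[\chi,1]$. Then $\E[\tau^{d/\alpha}]<\infty$ if and only if, almost surely and for every $\varepsilon>0$,
\begin{equation}\label{eq:rate}
B_{\varphi t-\varepsilon t^\alpha}\subseteq H_t\subseteq B_{\varphi t+\varepsilon t^\alpha}\qquad\text{for all large }t.
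\end{equation}
\item Let $\eta\ge1$. Then $\E[\tau^\eta]<\infty$ if and only if $\E\big|T(x)-\mu|x|\big|^\eta=O(|x|^{\chi\eta})$ as $|x|\to\infty$.
\end{enumerate}
\end{theorem}

Thus a moment of order $2d$ already gives an error $o(\sqrt t)$, and the hypotheses of either \cite{CLHJV} or \cite{LV} give \eqref{eq:rate} for some $\alpha<1/2$. A second moment gives $\Var T(x)=O(|x|^{2\chi})$, to be compared with the bound $O(|x|\log|x|)$ of \cite{LV}. All of this applies to the Richardson model and to the graph distance on $\Hh$. In Example~\ref{ex:pareto} with $d<\nu\le2d$, the inclusions \eqref{eq:rate} hold exactly when $\alpha>d/\nu$. The exponent $\chi$ depends on $d,\lambda,r$ and the law of $\tau$. We do not determine its best value, which is expected to be $1/3$ in the plane.

A power saving over $1/2$ was first obtained by Basu, Sidoravicius and Sly \cite{BSS}, for a planar Riemannian model. Armstrong and Bou-Rabee \cite{AB} proved it in all dimensions for metrics given by an isotropic local density that is bounded above and below. These results do not cover the RGG, which has arbitrarily large holes and whose passage times may vanish or have no moments. Section~\ref{sec:rate} follows the strategy of \cite{AB}: chaining in tubes, decomposition into slabs, discretization of blocks, and the averaging trick of Benjamini, Kalai and Schramm \cite{BKS}. We apply it to an auxiliary metric that depends on the scale. We also replace the induction of \cite{AB} by the choice of a worst scale, so that a single doubling controls the mean.

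Section~\ref{sec:RGG} contains the percolation estimates. In Section~\ref{sec:FPP} we separate $T$ into a regular part and a local error, and prove Theorem~\ref{thm:shape}. The auxiliary metric is studied in Section~\ref{sec:aux}, and Theorem~\ref{thm:rate} is proved in Section~\ref{sec:rate}.

\section{On percolation in the random geometric graph}\label{sec:RGG}

We rescale space so that $r=1$, and write $\G$ for the graph and $\Poi$ for its vertex set. The constants $c,C>0$ may change from line to line and may depend on $d$, $\lambda$ and the law of $\tau$. Points of $\Z^d$ are called \emph{sites}. Distances between sites are taken in the norm $|\cdot|_\infty$, and sites at distance one are adjacent. We use two known results.

\begin{proposition}\label{prop:known}
\begin{enumerate}[(i)]
\item {\rm(\cite{PP}; see \cite[Proposition 10.13]{Penrose}.)} With probability tending to one as $s\to\infty$, the subgraph of $\G$ induced by a cube of side $s$ has at most one component of $\ell^\infty$-diameter at least $s/7$.
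\item {\rm(\cite[Theorem 3.1]{KP}.)} Suppose that bond percolation with parameter $p$ has a.s.\ no infinite cluster at some intensity larger than $\lambda$. Then, at intensity $\lambda$, a vertex added at $o$ is joined by an open path to the complement of $[-s,s]^d$ with probability at most $e^{-c(p)s}$, where $c(p)>0$.
\end{enumerate}
\end{proposition}

The next lemma is the usual Peierls estimate.

\begin{lemma}\label{lem:peierls}
There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. Suppose that each site is marked with probability at most $\varepsilon_0$, and that sites at mutual distances larger than $6$ are marked independently. Then the probability that a given site belongs to a connected set of $m$ sites, at least half of them marked, is at most $e^{-m}$.
\end{lemma}

\begin{proof}
There are at most $C^m$ choices for the set and a subset containing at least half of it. The subset contains at least $13^{-d}m/2$ sites at mutual distances larger than $6$, so it is entirely marked with probability at most $\varepsilon_0^{13^{-d}m/2}$.
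\end{proof}

The following observation takes care of the unbounded degrees.

\begin{lemma}\label{lem:delete}
Let $B$ be a ball of radius one, and let $A$ be an event for $\G$ with i.i.d.\ edge marks. Suppose that, whenever $A$ occurs, there is $U\subseteq\Poi\cap B$ with $\#U\le k$ such that $A$ still occurs after the vertices in $B\setminus U$ are deleted. Then
\[
\p(A)\le e^{\lambda\upsilon_d}\,\p\big(A,\ \#(\Poi\cap B)\le k\big).
\]
\end{lemma}

\begin{proof}
Let $f(u_1,\dots,u_j)$ be the probability of $A$ when $\Poi\cap B$ is replaced by $\{u_1,\dots,u_j\}$. By Mecke's formula, the expected number of sets $U$ with $\#U\le k$ for which $A$ occurs after the deletion is $\sum_{j\le k}\frac{\lambda^j}{j!}\int_{B^j}f$. This is the right-hand side.
\end{proof}

\begin{lemma}\label{lem:leaves}
There is $c>0$ such that a.s.\ the number of vertices of degree one in $\Hh\cap B_s$ is asymptotic to $cs^d$.
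\end{lemma}

\begin{proof}
Let $A$ be the event that an infinite component meets $B_1$. Lemma~\ref{lem:delete} applies with $k=1$: keep the last vertex in $B_1$ of an infinite self-avoiding path. So with positive probability $B_1$ contains exactly one vertex, and that vertex is in $\Hh$. A vertex added at $o$ is then a leaf of the infinite component. The claim follows from Mecke's formula and the ergodic theorem.
\end{proof}

Let $\mathsf C_L$ be the event that an open path joins $[-L,L]^d$ to the complement of $[-2L,2L]^d$. For $L\ge1$ it is determined inside $[-3L,3L]^d$. To apply Proposition~\ref{prop:known}(ii) for all $p<p_c$, we compare the two parameters in the manner of Aizenman and Grimmett \cite{AG}. In the plane such a comparison was made by Franceschetti, Penrose and Rosoman \cite{FPR}.

\begin{proposition}\label{prop:crossing}
If $p<p_c$, then $\p_p(\mathsf C_L)\to0$ as $L\to\infty$. If $p\ge p_c$, then $\p_p(\mathsf C_L)\ge\varepsilon_0$ for all $L\ge1$.
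\end{proposition}

\begin{proof}
Suppose that $\p_p(\mathsf C_L)<\varepsilon_0$ for some $L\ge1$. Mark $z$ if the translate of $\mathsf C_L$ by $Lz$ occurs. By Lemma~\ref{lem:peierls} there is no infinite open cluster, so $p<1$. By continuity the same argument applies to some $p'>p$, and hence $p<p_c$. This proves the second assertion.

For the first, let $s\ge3$, let $A_s$ be the event that an open path joins $B_1$ to the complement of $B_s$, and let $\Phi_s(\lambda,p)$ be its probability. The Margulis--Russo and Mecke formulas (see \cite[Section 2]{KP}) give, for $0<p<1$,
\begin{align*}
\partial_\lambda\Phi_s&=\int\p(A_s\text{ fails, but holds when $x$ is added})\,dx,\\
\partial_p\Phi_s&=\frac\lambda2\int\E[\text{number of pivotal edges at $x$ when $x$ is added}]\,dx.
\end{align*}
Let $\Pi_x$ be the event that $A_s$ fails, but holds when $x$ is added with all its edges open. The first integrand is at most $\p(\Pi_x)$. On $\Pi_x$, take an open path through $x$ that realizes $A_s$, and let $u,v$ be its first and last vertices in $B_1(x)$; either may be $x$. We can go from $u$ to $v$ directly through $x$. Hence $\Pi_x$ survives the deletion of all other vertices of $B_1(x)$, and Lemma~\ref{lem:delete} applies with $k=2$.

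If $\Pi_x$ occurs and $x$ has at most two neighbours, then the indicator of $A_s$ is a nonconstant increasing function of the states of at most two edges at $x$. One of them is pivotal with probability at least $\min\{p,1-p\}$. Therefore
\[
\partial_\lambda\Phi_s\le\frac{2e^{\lambda\upsilon_d}}{\lambda\min\{p,1-p\}}\,\partial_p\Phi_s .
\]
Let $0<p<p'<p_c$. Integrating along a segment, we find $\delta>0$ such that $\Phi_s(\lambda+\delta,p)\le\Phi_s(\lambda,p')$ for all $s$. The right-hand side tends to zero as $s\to\infty$, so there is no infinite cluster at $(\lambda+\delta,p)$. Proposition~\ref{prop:known}(ii) and Mecke's formula now give $\p_p(\mathsf C_L)\le\lambda(2L)^de^{-c(p)L}$.
\end{proof}

\section{First-passage percolation without moment assumptions}\label{sec:FPP}

From now on $p$ denotes the order of a moment, and $\|\cdot\|_p$ is the $L^p$ norm. By \emph{unit cubes} we mean the sets $z+[0,1)^d$, $z\in\Z^d$. We begin with an analogue of \cite[Proposition 5.8]{Kesten}.

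\begin{lemma}\label{lem:kesten}
Assume \eqref{B1}. There are random variables $\ell'_z$, $z\in\Z^d$, with $\p(\ell'_z\ge m)\le Ce^{-cm}$, such that every path $\gamma$ of $\G$ that starts in $z+[0,1)^d$ visits at most $CT(\gamma)+\ell'_z$ unit cubes.
\end{lemma}

\begin{proof}
Mark the site $y$ if a path of passage time less than $\delta$ joins $L'y+[-L',L']^d$ to the complement of $L'y+[-2L',2L']^d$. As $\delta\downarrow0$, the probability of this tends to that of $\mathsf C_{L'}$ for the edges with $\tau_e=0$. By Proposition~\ref{prop:crossing} we can fix $L'\ge2$ and $\delta>0$ so that Lemma~\ref{lem:peierls} applies.

Suppose that $\gamma$ visits $m$ of the boxes $L'y+[-L'/2,L'/2)^d$. Their indices form a connected set. By Lemma~\ref{lem:peierls}, at least half of them are unmarked once $m$ exceeds a random variable that depends only on $z$ and has an exponential tail. If also $m>5^d$, then $\gamma$ crosses the annulus around each unmarked box, and each step of $\gamma$ serves in at most $7^d$ of these crossings. Thus $T(\gamma)\ge7^{-d}\delta m/2$.
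\end{proof}

Next we move the endpoints to well-connected vertices. This device comes from \cite{CD,Kesten}, see also \cite{CT}, and the renormalization is of the kind used in \cite{AP}.

Let $L\ge2$, let $\Lambda_z=Lz+[-L/2,L/2)^d$, and let $k\Lambda_z$ be the concentric box of side $kL$. Write $z(x)$ for the site with $x\in\Lambda_{z(x)}$. A vertex is \emph{far-reaching} if it is connected in $\G$ to a vertex at $\ell^\infty$-distance at least $L$ from it. The site $z$ is \emph{good} if $\Lambda_z$ contains a far-reaching vertex and any two far-reaching vertices of $3\Lambda_z$ are joined inside $7\Lambda_z$ by a path of passage time at most $M$. Otherwise $z$ is \emph{bad}. This is determined inside $7\Lambda_z$. The probability that $\Hh$ meets $\Lambda_z$ tends to one with $L$. By Proposition~\ref{prop:known}(i) we can therefore fix $L$, and then $M$, so that a site is bad with probability at most $\varepsilon_0$.

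A \emph{bad cluster} is a component of the set of bad sites. By Lemma~\ref{lem:peierls}, all bad clusters are finite. Let $\overline\Cl$ be the union of the bad cluster $\Cl$ and the finite components of its complement, and call a site \emph{free} if it belongs to no $\overline\Cl$. Put $\ell_z=1+\max\{\#\Cl:z\in\overline\Cl\}$, with $\max\emptyset=0$. Since $\overline\Cl$ lies in the smallest rectangle containing $\Cl$, Lemma~\ref{lem:peierls} gives
\begin{equation}\label{eq:ell}
\p(\ell_z\ge m)\le Ce^{-cm}.
\end{equation}
In particular, a.s.\ $\ell_z=O(\log|z|)$ as $|z|\to\infty$.

If $z$ is free, put $\partial_z=\{z\}$. Otherwise choose $\Cl$ with $z\in\overline\Cl$ and $\overline\Cl$ as large as possible, and let $\partial_z$ be the set of sites outside $\overline\Cl$ that are adjacent to it. These sites are adjacent to $\Cl$, hence good. They form a connected set, as does the outer boundary of any finite connected set in a one-ended graph whose cycle space is generated by triangles \cite[Lemma 2]{Timar}. They are also free. Indeed, if $y\in\partial_z\cap\overline{\Cl'}$, then the connected set $\Cl\cup\{y\}$ lies in a finite component of the complement of $\Cl'$, so $\overline{\Cl'}$ strictly contains $\overline\Cl$. It follows that $\overline\Cl$ is the component of $z$ among the sites that are not free. Hence $\partial_z\cup\partial_{z'}$ is connected whenever $z$ and $z'$ are adjacent. Note also that $\partial_z$ has at most $3^d\ell_z$ sites, all within distance $\ell_z$ of $z$.

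An \emph{anchor} is a far-reaching vertex in a box $\Lambda_z$ with $z$ free. For $x\in\R^d$, let $\hat x=x$ if $x$ is an anchor. Otherwise let $\hat x$ be the lexicographically first anchor in the boxes indexed by $\partial_{z(x)}$. Define the pseudometric $\hT(x,y)=T(\hat x,\hat y)$.

\begin{lemma}\label{lem:anchors}
Almost surely, all anchors belong to $\Hh$ and the following hold.
\begin{enumerate}[(i)]
\item $|\hat x-x|\le C\ell_{z(x)}$ for all $x\in\R^d$.
\item $\hT(x,y)\le C\sum_{z\in\Gamma}\ell_z$ for every path $\Gamma$ of sites from $z(x)$ to $z(y)$.
\item A path of $\G$ that starts in $\Lambda_z$ and has diameter at least $C\ell_z$ meets an anchor before it leaves the boxes $\Lambda_y$ with $|y-z|_\infty\le\ell_z$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:hatmom}
\|\hT(x,y)\|_p\le Cp(1+|x-y|)\qquad\text{for all }p\ge1.
\end{equation}
\end{lemma}

\begin{proof}
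Anchors in equal or adjacent boxes are joined by a path of passage time at most $M$, and $\bigcup_{z\in\Gamma}\partial_z$ is a connected set of free sites. So all anchors lie in one component, which is infinite, and (ii) holds. Item (i) is immediate. In (iii) all vertices of the path are far-reaching, and the path must visit a box indexed by $\partial_z$. Finally, \eqref{eq:hatmom} follows from (ii) and \eqref{eq:ell}.
\end{proof}

The cost of reaching an anchor has all the moments that $\tau$ has.

\begin{lemma}\label{lem:local}
There are finite, identically distributed random variables $Y_z$, $z\in\Z^d$, such that $T(x,\hat x)\le Y_{z(x)}$ for all $x$, and hence
\begin{equation}\label{eq:local}
|T(x)-\hT(o,x)|\le Y_o+Y_{z(x)}.
\end{equation}
If $p\ge1$ and $\E[\tau^p]<\infty$, then $\E[Y_o^p]<\infty$.
\end{lemma}

\begin{proof}
Let $z=z(x)$. Since $|q(x)-x|\le|\hat x-x|$, there is a constant $A\ge2$ such that $z(q(x))$ is within distance $(A-1)\ell_z$ of $z$. Let $\rho_z$ be the least integer $\rho\ge1$ such that, for every $m\ge\rho$, no bad cluster of $m$ sites comes within distance $(A+1)m$ of $z$. Then $\rho_z$ has an exponential tail, and $\ell_y\le\rho_z$ whenever $|y-z|_\infty\le A\rho_z$. Follow an infinite self-avoiding path from $q(x)$ up to its first anchor, and then go to $\hat x$. By Lemma~\ref{lem:anchors},
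\[
T(x,\hat x)\le Y_z:=C\rho_z^2+\sum_yW_y\one\{|y-z|_\infty\le A\rho_z\},
\]
where $W_y$ is the total passage time of the edges with an endpoint in $\Lambda_y$.

The number of these edges has all moments, so $\|W_y\|_p\le C_p\|\tau\|_p$. Let $k\ge2\cdot13^d$. If $\rho_o>k$, then for some $m\ge k$ there is a connected set of $m$ sites that comes within distance $(A+1)m$ of $o$, and at least half of whose sites are bad and at distance more than $6$ from $y$. This last event is independent of $W_y$, and by Lemma~\ref{lem:peierls} its probability is at most $Ce^{-ck}$. Hence $\|Y_o\|_p\le C_p+C_p\|\tau\|_p\sum_ye^{-c|y|/p}$.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $\alpha\in(0,1]$. If $\E[\tau^{d/\alpha}]<\infty$, then a.s.\ $T(x)-\hT(o,x)=o(|x|^\alpha)$. If $\E[\tau^{d/\alpha}]=\infty$, then a.s., for every constant $\mu'$,
\[
\limsup_{|x|\to\infty}|x|^{-\alpha}\big|T(x)-\mu'|x|\big|=\infty.
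\]
\end{lemma}

\begin{proof}
In the first case $\sum_z\p(Y_z>\varepsilon|z|^\alpha)<\infty$ for every $\varepsilon>0$, and we use \eqref{eq:local} and the Borel--Cantelli lemma. In the second case, condition on $\G$. For each $k$, Lemma~\ref{lem:leaves} shows that the sum of $\p(\tau>k|v|^\alpha)$ over the leaves $v$ of $\Hh$ diverges. Distinct leaves have distinct edges. So infinitely many leaves $v$ satisfy $\tau_{uv}>k|v|^\alpha$, where $u$ is the neighbour of $v$. Unless $v=q(o)$, we have $T(v)-T(u)=\tau_{uv}$, while $|u-v|<1$.
\end{proof}

Since $T$ is bounded on bounded sets, for $\alpha\in(0,1]$ and $\varphi\in(0,\infty)$ we have the deterministic equivalence
\begin{equation}\label{eq:equiv}
\text{\eqref{eq:rate} holds for every }\varepsilon>0\quad\Longleftrightarrow\quad T(x)=|x|/\varphi+o(|x|^\alpha).
\end{equation}
For $\alpha=1$ the left-hand side is \eqref{eq:shape}.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
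We first show that a.s., for all large $n$,
\begin{equation}\label{eq:lip}
\hT(x,y)\le C|x-y|+Cn^{3/4}\qquad\text{for all }x,y\in B_n.
\end{equation}
Let $m=\lceil\log^2n\rceil$, and define $\tilde\ell_z$ like $\ell_z$ but using only the bad clusters of at most $m$ sites. By \eqref{eq:ell}, a.s.\ for large $n$ we have $\tilde\ell_z=\ell_z$ for all $|z|_\infty\le n$. Join each pair of such sites by a fixed shortest path $\Gamma$. Along $\Gamma$, the $\tilde\ell_z$ are at most $m+1$, have bounded means, and split into $Cm$ sequences of independent variables. By Hoeffding's inequality, $\sum_{z\in\Gamma}\tilde\ell_z\le C\#\Gamma+n^{3/4}$ except with probability $C\exp(-n^{1/3})$. Lemma~\ref{lem:anchors}(ii) and the Borel--Cantelli lemma give \eqref{eq:lip}.

The pseudometric $\hT$ is integrable, stationary under $L\Z^d$, and ergodic under each nonzero translation in $L\Z^d$. By Kingman's theorem, for $x\in L\Z^d$ the ratio $\hT(o,nx)/n$ tends a.s.\ and in $L^1$ to a constant $\mu(x)$. Put $\mu=\mu(Le_1)/L$. By \eqref{eq:local} and \eqref{eq:hatmom}, $T(nx)/n\to\mu(x)$ and $T(se_1)/s\to\mu$ in probability. The law of $T(y)$ depends only on $|y|$, so $\mu(x)=\mu|x|$. For each $\varepsilon>0$, every large $y$ is within distance $\varepsilon|y|$ of an integer multiple of one of finitely many points of $L\Z^d$. Hence \eqref{eq:lip} gives
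\begin{equation}\label{eq:hatshape}
\hT(o,y)/|y|\to\mu\qquad\text{a.s.\ as }|y|\to\infty.
\end{equation}
By \eqref{eq:local}, $T(y)/|y|\to\mu$ in probability. By Lemma~\ref{lem:moment}, the convergence is almost sure if and only if \eqref{B2} holds.

Under \eqref{B1}, Lemma~\ref{lem:kesten} applied to the paths from $\hat o$ gives $\mu>0$. Suppose that \eqref{B1} fails. Cover $[-n,n]^d$ by a bounded number of balls of radius $n/10$. By Proposition~\ref{prop:crossing} and translation invariance, with probability bounded away from zero a path of passage time zero joins $B_{n/10}$ to the complement of $B_{n/2}$. By Lemma~\ref{lem:anchors}(iii) and \eqref{eq:ell}, outside an event of vanishing probability such a path contains anchors $u,v$ with $|u|\le n/5$ and $n/4\le|v|\le n$. Then $\hT(o,u)=\hT(o,v)$, so \eqref{eq:hatshape} forces $\mu/4\le\mu/5$, that is, $\mu=0$. The last assertion of the theorem follows from \eqref{eq:equiv}.
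\end{proof}

\section{An auxiliary metric}\label{sec:aux}

For the rest of the paper we assume \eqref{B1}, and we divide $\tau$ by $\mu$ so that $\mu=1$. We approximate $\hT$ by allowing expensive jumps, an isotropic version of the extra edges used in \cite{GM,LV}.

Let $N$ be large, $h=N^{0.0001}$ and $J=h^3$. A \emph{walk} is a finite sequence of points of $\R^d$ in which each move either follows an edge $e$ of $\G$, at cost $\tau_e$, or is a \emph{jump} of length at most one, at cost $J$. Let $S(x,y)$ be the least cost of a walk from $x$ to $y$, and call the optimal walks \emph{geodesics}. They exist because, by Lemma~\ref{lem:kesten}, the walks of bounded cost from $x$ stay in a bounded set. For $A\subseteq\R^d$ define $S_A\ge S$ in the same way, allowing all jumps but only the edges with both endpoints in $A$. The pseudometric $S$ is invariant in law under rigid motions, and $S_A(x,y)\le J(1+|x-y|)$. Put
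\[
\Er(x,y)=S(x,y)-|x-y|.
\]

Given a partition of $\R^d$ into boxes indexed by $\Z^d$, we encode the weighted graph as follows. The variable $\omega_D$ of a box $D$ consists of its Poisson points, in random order, and an infinite array of independent copies of $\tau$. Suppose that $(D,i)$ precedes $(D',j)$ lexicographically. An edge between the $i$th point of $D$ and the $j$th point of $D'$ reads its passage time from the array of $D$, at the entry given by $i$, $j$ and the difference of the indices of the boxes. The $\omega_D$ are independent, $\omega_D$ determines the weighted graph induced by $D$, and changing $\omega_D$ affects only the edges with an endpoint in $D$.

We use the following consequence of \cite[Theorems 2 and 4]{BBLM}. Let $Z$ be a bounded function of a finite family $\omega$ of independent variables, and let $Z^{(j)}$ be its value when the $j$th variable is resampled. If $Z^{(j)}-Z\le M_0$ for all $j$, with $M_0\ge0$ a constant, and $V=\sum_j\E[(Z^{(j)}-Z)_+^2\mid\omega]$, then
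\begin{equation}\label{eq:BBLM}
\|Z-\E Z\|_p\le C\Big(\sqrt{p\|V\|_{p/2}}+pM_0\Big)\qquad\text{for }p\ge2,
\end{equation}
with $C$ universal. We also use the elementary inequality
\begin{equation}\label{eq:ellipse}
4\dist(y,[u,v])^2\le(|u-y|+|y-v|)^2-|u-v|^2,
\end{equation}
where $[u,v]$ is the segment from $u$ to $v$.

\begin{proposition}\label{prop:apriori}
For large $N$ there is an event $\mathsf G$ with $\p(\mathsf G^c)\le\exp(-h^{1/4})$ on which the following hold.
\begin{enumerate}[(i)]
\item $|S(x,y)-\hT(x,y)|\le Ch^4$ for all $x,y\in B_{N^2}$.
\item $|\Er(x,y)|\le N^{0.001}(1+|x-y|)^{1/2}$ for all $x,y\in B_{100N}$.
\item If $u,v\in B_{10N}$ and $|u-v|\ge N^{0.01}$, then every geodesic from $u$ to $v$ stays within distance $N^{0.001}|u-v|^{3/4}$ of $[u,v]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathsf R$ be the event that $\ell_z,\ell'_z\le h$ for all $|z|_\infty\le2N^3$. Then $\p(\mathsf R^c)\le e^{-ch}$. Let $x,y\in B_{N^2}$ and $s=1+|x-y|$. A geodesic from $x$ to $y$ costs at most $Js$, so it has at most $s$ jumps. On $\mathsf R$, Lemma~\ref{lem:kesten} shows that it visits at most $CJs$ unit cubes before it leaves $B_{N^3}$. Hence it never leaves $B_{N^3}$.

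We prove (i) on $\mathsf R$. Jumping from $x$ to $\hat x$ and from $\hat y$ to $y$ gives $S(x,y)\le\hT(x,y)+CJh$. Conversely, cut a geodesic at all the anchors that it visits. Consider a piece with endpoints $u,v$ and $j$ jumps. By Lemma~\ref{lem:anchors}(iii), $|u-v|\le Ch(j+1)$, and so $\hT(u,v)\le Ch^2(j+1)$ by Lemma~\ref{lem:anchors}(ii). If $j\ge1$, this is at most $Jj$, hence at most the cost of the piece. If $j=0$ and $u,v$ are anchors, then $\hT(u,v)=T(u,v)$ is again at most the cost of the piece. Only the first and last pieces can fall under neither case. Thus $\hT(x,y)\le S(x,y)+Ch^2$, which proves (i). With \eqref{eq:hatmom} we also get
\begin{equation}\label{eq:meancomp}
\E|S(x,y)-\hT(x,y)|\le Ch^4.
\end{equation}

Next apply \eqref{eq:BBLM} to $Z=S_{B_{N^3}}(x,y)$ and the partition into unit cubes. On $\mathsf R$ we have $Z=S(x,y)$. Resampling a cube does not increase $Z$ unless a given optimal walk visits it. In that case it increases $Z$ by at most $CJ$, since we can use jumps from just before the first visit to just after the last. So $V\le CJ^3s$ on $\mathsf R$, and $V\le CJ^2N^{3d}$ always. Taking $p=h^{1/2}$ and using Markov's inequality, we obtain
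\begin{equation}\label{eq:conc}
\p\big(|S(x,y)-\E S(x,y)|>Ch^5s^{1/2}\big)\le2\exp(-h^{1/2}).
\end{equation}

For the mean we argue as Howard and Newman \cite{HN}. A geodesic from $o$ to $2Ne_1$ leaves $B_N$ before it enters $B_N(2Ne_1)$. Hence
\[
S(o,2Ne_1)\ge\inf_{|u|=N}S(o,u)+\inf_{|v|=N}S(2Ne_1+v,2Ne_1)-2J.
\]
By isotropy, \eqref{eq:conc} and a union bound over a $1$-net of the sphere, each infimum has mean at least $\E S(o,Ne_1)-Ch^5N^{1/2}$. Also $\E S(o,2Ne_1)\le2\E S(o,Ne_1)$. By \eqref{eq:meancomp}, the function $g(t)=\E\hT(o,te_1)$ therefore satisfies $|g(2N)-2g(N)|\le CN^{0.5005}$ for all large $N$. Since $g(t)/t\to1$, summing over dyadic scales gives $|g(t)-t|\le C(1+t)^{0.5005}$ for all $t\ge0$. By \eqref{eq:meancomp} and isotropy, $|\E\Er(x,y)|\le Ch^5s^{1/2}$ when $s\le300N$. Now \eqref{eq:conc} and a union bound over pairs of integer points give (ii) with the stated probability.

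Finally, (ii) implies (iii). By (ii) the geodesic cannot leave $B_{50N}$. For a point $y$ on it, $t=|u-y|+|y-v|$ satisfies $t-|u-v|\le3N^{0.001}(1+t)^{1/2}$. Hence $t\le2|u-v|$, and \eqref{eq:ellipse} gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

Let $\kappa=10^5$ and define the norm $\|X\|_*=\sup_{p\ge1}p^{-\kappa}\|X\|_p$. The theorem rests on the following estimate.

\begin{proposition}\label{prop:main}
There is $\beta\in(0,1/2)$ such that $\big\|\hT(o,x)-|x|\big\|_*\le C|x|^{1/2-\beta}$ for all $|x|\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $\chi=(1-\beta)/2$. Proposition~\ref{prop:main}, Markov's inequality with a large $p$ and the Borel--Cantelli lemma give
\begin{equation}\label{eq:hatrate}
\hT(o,x)=|x|+o(|x|^\chi)\qquad\text{a.s.}
\end{equation}
along $L\Z^d$. This extends to $\R^d$ because $\hT(x,Lz(x))\le C\ell_{z(x)}$. Part (b) follows from \eqref{eq:hatrate}, Lemma~\ref{lem:moment} and \eqref{eq:equiv}.

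For large $|x|$, Lemma~\ref{lem:anchors} shows that every path from $q(x)$ to $q(o)$ meets an anchor $v$ with $|v-x|=O(\log|x|)$. Its passage time is at least $\hT(o,v)-Y_o$. So $T(x)\ge|x|-o(|x|^\chi)$, and $H_t\subseteq B_{t+t^\chi}$ for large $t$. On the other hand, if $t$ is large and $|x|\le t-t^\chi/2$, then $T(\hat x)\le Y_o+\hT(o,x)\le t$ and $|\hat x-x|=O(\log t)$. This proves (a).

If $\E[\tau^\eta]<\infty$, the bound in (c) follows from Proposition~\ref{prop:main} and Lemma~\ref{lem:local}. Conversely, by Lemma~\ref{lem:leaves} and stationarity, $q(o)$ is a leaf with positive probability. Since $\p(q(x)=q(o))\to0$, we get $\E[T(x)^\eta]\ge c\,\E[\tau^\eta]$ for large $|x|$.
\end{proof}

It remains to prove Proposition~\ref{prop:main}. We record two properties of the norm. Comparing $\|\cdot\|_p$ with $\|\cdot\|_{p\log(em)}$ gives
\begin{equation}\label{eq:max}
\Big\|\max_{i\le m}|X_i|\Big\|_*\le e\log^\kappa(em)\max_{i\le m}\|X_i\|_*.
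\end{equation}
Since $N^2\exp(-h^{1/4}/(2p))\le Cp^{80000}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:off}
\|X\one_{\mathsf G^c}\|_*\le C\qquad\text{if }\|X\|_p\le CpN^2\text{ for all }p\ge1.
\end{equation}
In particular, by Proposition~\ref{prop:apriori}(i) and \eqref{eq:hatmom},
\begin{equation}\label{eq:starcomp}
\|S(o,x)-\hT(o,x)\|_*\le N^{0.001}\qquad\text{for }|x|\le100N.
\end{equation}
Let $\sigma(s)=\|\hT(o,se_1)-s\|_*$. Then $\sigma(s)\le C(1+s)$ for all $s$, and $\sigma(N)\le N^{0.502}$ for large $N$ by Proposition~\ref{prop:apriori}(ii).

\begin{proposition}\label{prop:step}
There are an integer $K\ge1000$ and $N_0<\infty$ with the following property. If $N\ge N_0$, $N^{0.497}\le Q\le N^{0.503}$ and
\begin{equation}\label{eq:hyp}
\sigma(tN)\le Q\max\{t^{1/2-1/K},t^{3/5}\}\qquad\text{for all }t\ge1/N,
\end{equation}
then $\sigma(N)\le0.9\,Q$.
\end{proposition}

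\begin{proof}[Proof of Proposition~\ref{prop:main}]
Put $\beta=1/K$. For $\delta>0$ let $g_\delta(s)=s^{1/2-\beta}+\delta s^{3/5}$ and $A_\delta=\sup_{s\ge1}\sigma(s)/g_\delta(s)$, which is finite. Suppose that $A_\delta\ge1$. Choose $N\ge1$ such that $\sigma(N)>0.9\,Q$, where $Q=A_\delta g_\delta(N)$. Then \eqref{eq:hyp} holds, $Q\ge N^{0.497}$, and $Q\le N^{0.503}$ if $N$ is large. By Proposition~\ref{prop:step}, $N$ is bounded independently of $\delta$. Hence so is $A_\delta\le2\sigma(N)$. Letting $\delta\downarrow0$ gives $\sigma(s)\le Cs^{1/2-\beta}$ for $s\ge1$. The other directions follow from \eqref{eq:starcomp} with $N=|x|$ and the isotropy of $S$.
\end{proof}

We now assume the hypotheses of Proposition~\ref{prop:step}. The integer $K$ is chosen at the end, and $N$ is always taken large in terms of $K$ and all other parameters. For an integer $1\le k\le K$, put
\[
n=N/k,\qquad\theta=Q/\sqrt k,\qquad w=\sqrt{n\theta}.
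\]
Thus $\theta$ is the scale of the fluctuations over a distance $n$, and $w$ is the corresponding transversal scale. We have $\theta\ge N^{0.49}$ and $N^{0.74}\le w\le N^{0.752}$. \emph{The constants below do not depend on $k$, $K$, $N$ or $Q$}, unless this is indicated. Since $k^{1/K}\le2$, it follows from \eqref{eq:hyp}, \eqref{eq:starcomp} and isotropy that
\begin{equation}\label{eq:point}
\|\Er(u,v)\|_*\le Ct^{1/3}\theta\qquad\text{if }|u-v|\le tn\text{ and }N^{-0.2}\le t\le100.
\end{equation}

We first make this bound uniform in the tubes
\[
\Tu_R=[-3n,3n]\times[-Rw,Rw]^{d-1},\qquad\Tu^\circ_R=[-2n,2n]\times[-Rw,Rw]^{d-1}.
\]
The next two lemmas apply equally to their images under rigid motions.

\begin{lemma}\label{lem:chain}
For $1\le R\le N^{0.02}$, the variable
\[
\Xi_R=\sup_{u,v\in\Tu_R}\frac{|\Er(u,v)|}{(|u-v|/n)^{1/4}\theta+N^{0.46}}
\]
satisfies $\|\Xi_R\|_*\le CR$.
\end{lemma}

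\begin{proof}
For those $j\ge0$ with $s_j:=25\cdot2^{-j}n\ge N^{0.9}$, consider the nested grids $\mathcal N_j=4^{-j}R^{-1}(n\Z\times w\Z^{d-1})$. Let $M_j$ be the maximum of $|\Er(x,y)|$ over $x,y\in\mathcal N_j\cap5\Tu_R$ with $|x-y|\le4s_j$. By \eqref{eq:point} and \eqref{eq:max}, $\|M_j\|_*\le C(1+j+\log R)^\kappa2^{-j/3}\theta$. So $\Theta=1+\sum_j2^{j/4}M_j/\theta$ satisfies $\|\Theta\|_*\le CR$. By \eqref{eq:off}, it suffices to show that $\Xi_R\le C\Theta$ on $\mathsf G$.

We claim that on $\mathsf G$, for all $u,v\in4\Tu_R$,
\begin{equation}\label{eq:upper}
\Er(u,v)\le C\Theta(|u-v|/n)^{1/4}\theta+N^{0.46}.
\end{equation}
If $|u-v|<N^{0.9}$, then $|\Er(u,v)|\le N^{0.46}$ by Proposition~\ref{prop:apriori}(ii). Otherwise let $s_{i+1}<|u-v|\le s_i$ and $e=(v-u)/|v-u|$. The component of $e_1$ orthogonal to $e$ has length at most $CRw/s_i$. Hence, for $j\ge i$, rounding a point to $\mathcal N_j$ moves it by at most $s_j/25$ in all, and by at most $C2^{-j}w$ orthogonally to $e$.

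For each $j\ge i$ with $s_j\ge N^{0.9}$, round to $\mathcal N_j$ the points of $[u,v]$ at distance $2^{i-j-1}|u-v|$ from $u$ and from $v$. Together with $u$ and $v$, the rounded points form a polygonal line with two segments of each scale $s_j$. Such a segment advances by at least $s_j/20$ in the direction $e$. So its length exceeds its advance by at most $C4^{-j}w^2/s_j\le C2^{-j}\theta$. The two extreme segments have length at most $2N^{0.9}$, and their values of $\Er$ add up to at most $N^{0.46}$. Every other segment of scale $s_j$ has $\Er\le M_{j+1}$. The advances add up to $|u-v|$, so the triangle inequality gives \eqref{eq:upper}.

For the lower bound let $u,v\in\Tu_R$ with $|u-v|\ge N^{0.9}$, and let $u',v'\in4\Tu_R$ be the roundings of $2u-v$ and $2v-u$ to $\mathcal N_i$. As above, $|u'-u|+|u-v|+|v-v'|\le|u'-v'|+C2^{-i}\theta$. The triangle inequality gives
\[
\Er(u,v)\ge-M_i-\Er(u',u)-\Er(v,v')-C2^{-i}\theta,
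\]
and we apply \eqref{eq:upper} twice.
\end{proof}

Call a walk from $u$ to $v$ a \emph{near-geodesic} if it costs at most $S(u,v)+\theta$. Let $\Omega_R(\delta)$ be the supremum of $|\Er(u,v)-\Er(\tilde u,\tilde v)|/\theta$ over the points $u,v,\tilde u,\tilde v\in\Tu^\circ_R$ with $|u-v|\ge n/2$ and $|u-\tilde u|,|v-\tilde v|\le\delta w$.

\begin{lemma}\label{lem:tube}
Let $R\ge1$.
\begin{enumerate}[(i)]
\item For $2R\le R'\le N^{0.02}$ and $p\ge1$, the probability that some near-geodesic between two points of $\Tu^\circ_R$ leaves $\Tu_{R'}$ is at most $C_p(R')^{-p}$.
\item For every $\eta>0$ there is $\delta=\delta(R,\eta)>0$ such that $\p(\Omega_R(\delta)>\eta)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y\in\Tu_{R'}$ lies on a near-geodesic between $u,v\in\Tu^\circ_R$, then
\begin{equation}\label{eq:excess}
|u-y|+|y-v|-|u-v|\le\theta+\Er(u,v)-\Er(u,y)-\Er(y,v)\le C(1+\Xi_{R'})\theta.
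\end{equation}
The point just before the first exit from $\Tu_{R'}$ is at distance at least $R'w/3$ from $[u,v]$. By \eqref{eq:ellipse}, an exit therefore forces $1+\Xi_{R'}\ge c(R')^2$. Lemma~\ref{lem:chain} and Markov's inequality give (i).

For (ii), choose $R'$ and $A\ge1$ so that, with probability at least $1-\eta$, all these near-geodesics stay in $\Tu_{R'}$ and $\Xi_{R'}\le A$. We work on this event. Suppose that $|u-v|\ge n/3$ and $\delta<1/3$. Let $y$ be the first point of a geodesic from $u$ to $v$ with $|y-u|\ge\delta n$, and let $e_y,e_v$ be the unit vectors from $u$ towards $y$ and $v$. The left-hand side of \eqref{eq:excess} is at least $|u-y|\,|e_y-e_v|^2/2$, so $|e_y-e_v|^2\le CA\theta/(\delta n)$. If $|\tilde u-u|\le\delta w$, then
\[
(|\tilde u-y|-|u-y|)-(|\tilde u-v|-|u-v|)\le\delta w|e_y-e_v|+\frac{(\delta w)^2}{2\delta n}\le C\sqrt{A\delta}\,\theta .
\]
Since $S(\tilde u,v)-S(u,v)\le S(\tilde u,y)-S(u,y)$ and $\Xi_{R'}\le A$, we get
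\[
\Er(\tilde u,v)-\Er(u,v)\le C\sqrt{A\delta}\,\theta+CA(\delta^{1/4}\theta+N^{0.46}).
\]
This is at most $\eta\theta/2$ for small $\delta$. We conclude by exchanging $u$ and $\tilde u$, and then moving the other endpoint.
\end{proof}

Next we cut space into the slabs $\Sigma_i=[(i-1)n,in)\times\R^{d-1}$. A \emph{step} across $\Sigma_i$ is a pair of points $u,v\in B_{3N}$ with first coordinates $(i-1)n$ and $in$, such that $|v-u-ne_1|\le N^{0.76}$. For a step put $S_i(u,v)=S_{\Sigma_i\cap B_{2n}(u)}(u,v)$. The families $S_1,\dots,S_k$ are independent. A \emph{chain} is a sequence $o=u_0,u_1,\dots,u_k=Ne_1$ with $u_i\in\{in\}\times\Z^{d-1}$ in which consecutive points form steps. Define
\[
F=\min_{\text{chains}}\ \sum_{i=1}^kS_i(u_{i-1},u_i).
\]

\begin{lemma}\label{lem:slab}
On $\mathsf G$, every step satisfies $S(u,v)\le S_i(u,v)\le S(u,v)+N^{0.46}$. Moreover, $\|F-S(o,Ne_1)\|_*\le N^{0.47}$.
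\end{lemma}

\begin{proof}
We work on $\mathsf G$ and use Proposition~\ref{prop:apriori}(ii) and (iii). A geodesic from $u$ to $v$ stays within distance $N^{0.752}$ of $[u,v]$. Let $u'$ be its last point with first coordinate at most $(i-1)n+N^{0.9}$, and let $v'$ be the first later point with first coordinate at least $in-N^{0.9}$. The part between $u'$ and $v'$ lies in $A=\Sigma_i\cap B_{2n}(u)$.

The vector $u'-u$ has length at most $2N^{0.9}$ and makes an angle $o(1)$ with $e_1$. Join the successive points $u+2^{-j}(u'-u)$, $j\ge0$, by geodesics until the distance to $u$ falls below $N^{0.1}$, and then use jumps. All these geodesics lie in $A$, and so
\[
S_A(u,u')\le|u-u'|+CN^{0.451}\le S(u,u')+CN^{0.451}.
\]
The same holds for $v'$ and $v$, which proves the first claim.

Always $S(o,Ne_1)\le F\le N^2$. On $\mathsf G$, rounding the points where a geodesic from $o$ to $Ne_1$ first enters the slabs $\Sigma_2,\dots,\Sigma_k$ produces a chain. Hence $F\le S(o,Ne_1)+k(N^{0.46}+CJ)$ on $\mathsf G$. Now use \eqref{eq:off}.
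\end{proof}

Divide each hyperplane $\{in\}\times\R^{d-1}$ into the \emph{cells} $\{in\}\times w(a+[0,1)^{d-1})$, $a\in\Z^{d-1}$. Let $\mathcal S_i(a,b)$ be the finite set of steps across $\Sigma_i$ that belong to some chain and go from cell $a$ to cell $b$. Put
\[
\zeta_i(a,b)=\max_{(u,v)\in\mathcal S_i(a,b)}\big|S_i(u,v)-|u-v|\big|/\theta,
\]
with $\max\emptyset=0$. If $\mathcal S_i(a,b)\ne\emptyset$, the two cells lie in a rigid image of $\Tu^\circ_d$ whose axis passes through a corner of each. So Lemmas~\ref{lem:chain} and~\ref{lem:slab} and \eqref{eq:off} give
\begin{equation}\label{eq:zeta}
\|\zeta_i(a,b)\|_*\le C.
\end{equation}
Write $\langle a\rangle=1+|a|$. For sequences $\ba=(a_0,\dots,a_k)$ in $\Z^{d-1}$, always with $a_0=0$, put $I(\ba)=\sum_i\langle a_i-a_{i-1}\rangle^2$. Let $\ba^*$ be the sequence of cells of a minimizing chain. A step from cell $a$ to cell $b$ has length at least $n+(c\langle a-b\rangle^2-C)\theta$. Using the straight chain for the upper bound, we obtain
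\begin{equation}\label{eq:energy}
cI(\ba^*)-Ck-\sum_i\zeta_i(a^*_{i-1},a^*_i)\le\frac{F-N}\theta\le\sum_i\zeta_i(0,0).
\end{equation}
This already controls the high moments.

\begin{lemma}\label{lem:high}
There are constants $k_0$ and $p_0\ge2$ such that, if $K\ge k_0$, then $\|\Er(o,Ne_1)\|_p\le0.8\,Qp^\kappa$ for all $p\ge p_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:zeta}, $\E\exp(c_1\zeta_i(a,b)^{1/\kappa})\le2$ for some constant $c_1>0$. The slabs are independent and $t\mapsto t^{1/\kappa}$ is subadditive. Hence, for each $\ba$ and $t\ge0$,
\[
\p\Big(\sum_i\zeta_i(a_{i-1},a_i)>t+cI(\ba)\Big)\le2^k\exp\Big(-\frac{c_1}2t^{1/\kappa}-\frac{c_1}2(cI(\ba))^{1/\kappa}\Big).
\]
Summing over $\ba$ and using \eqref{eq:energy} gives $\p(|F-N|>(Ck+t)\theta)\le C_k\exp(-c_1t^{1/\kappa}/2)$, where $C_k$ depends on $k$. By integration,
\[
\|F-N\|_p\le k^{-1/2}Q\big(Ck+C_k^{1/p}(2\kappa p/c_1)^\kappa\big).
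\]
Take $k=k_0$ with $k_0^{-1/2}(2\kappa/c_1)^\kappa\le1/4$. For large $p$ the right-hand side is at most $Qp^\kappa/2$, and Lemma~\ref{lem:slab} completes the proof.
\end{proof}

For the low moments we need to sum local quantities along the minimizing chain. The following bound is of the greedy lattice animal type \cite{CGGK}. It is a variant of a lemma in \cite[Section 2]{AB}.

\begin{lemma}\label{lem:greedy}
Let $p_*=40(d+1)$. Let $V_1,\dots,V_k$ be mutually independent arrays of nonnegative random variables, which may depend on the weighted graph, such that $\|V_i(a,b)\|_{p_*}\le A\langle a-b\rangle^{9/5}$ for all $a,b\in\Z^{d-1}$. Then
\[
\E\sum_iV_i(a^*_{i-1},a^*_i)\le CAk.
\]
\end{lemma}

\begin{proof}
We may take $A=1$. It suffices to show that, for every $\eta>0$,
\begin{equation}\label{eq:greedy}
\E\sup_\ba\Big[\sum_iV_i(a_{i-1},a_i)-\eta I(\ba)\Big]\le C_\eta k.
\end{equation}
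Indeed, \eqref{eq:greedy} applied to a multiple of $\zeta$ and a small $\eta$, together with \eqref{eq:energy}, gives $\E I(\ba^*)\le Ck$. The lemma then follows from \eqref{eq:greedy} with $\eta=1$.

Put $Z_i(a)=\sup_b\big(V_i(a,b)\langle a-b\rangle^{-19/10}\big)^{20}$. Bounding the supremum by a sum gives $\E Z_i(a)^{2d+2}\le C$. By Young's inequality,
\begin{equation}\label{eq:young}
V_i(a,b)\le C_\eta Z_i(a)+\tfrac\eta2\langle a-b\rangle^2.
\end{equation}
Call $(i,a)\in\Z^d$ an \emph{$m$-point} if $Z_i(a)>2^m$. Let
\[
G_m=\sum_{j\ge1}\ \sum_{y_1,\dots,y_j}\exp\Big(j-4^{-m}\sum_{l=1}^j|y_l-y_{l-1}|\Big),
\]
where $y_0=o$ and the inner sum is over $m$-points with strictly increasing first coordinates. By independence, $\E G_m\le\sum_{j\ge1}(C4^{md}2^{-m(2d+2)})^j\le C4^{-m}$ for all $m$ at least some constant $m_0$. Put $I_1(\ba)=\sum_i\langle a_i-a_{i-1}\rangle$. Since $t\le e^t$, the number of $m$-points among the $(i,a_{i-1})$ is at most $4^{-m}I_1(\ba)+G_m$. As $Z\le2^{m_0}+\sum_{m\ge m_0}2^m\one\{Z>2^m\}$, we get
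\[
\sum_iZ_i(a_{i-1})\le CI_1(\ba)+\sum_{m\ge m_0}2^mG_m.
\]
The last sum has bounded mean, and $I_1(\ba)\le\sqrt{kI(\ba)}$. With \eqref{eq:young} this proves \eqref{eq:greedy}.
\end{proof}

The gain over the exponent $1/2$ comes from an inequality of Falik and Samorodnitsky \cite{FS}, as extended by Bena\"im and Rossignol \cite[Proposition 2.1]{BR} and stated in \cite[Proposition 1.3]{AB}. Let $f$ be a function of finitely many independent variables $X_j$, each of which takes every one of its values with probability at least $\pi_0$. With $\E_j$ denoting integration over $X_j$,
\begin{equation}\label{eq:BR}
\Var f\cdot\log\frac{\Var f}{\sum_j\|f-\E_jf\|_1^2}\le\frac4{\pi_0}\sum_j\|f-\E_jf\|_2^2.
\end{equation}

\begin{lemma}\label{lem:var}
For every $\eta>0$, if $K$ is large enough, then $\Var S(o,Ne_1)\le C\eta Q^2$.
\end{lemma}

\begin{proof}
We take $k=K$, so that $K\theta^2=Q^2$. Two integers $W$ and $1/\delta$ will be chosen in terms of $\eta$ only.

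\emph{Step 1: blocks and types.} Let $\xi_i$, $i\in\Z$, be independent and uniform on $\{0,\dots,W-1\}^{d-1}$. Partition $\Sigma_i$ into the \emph{blocks}
\[
[(i-1)n,in)\times w\big(\xi_i+Wz+[0,W)^{d-1}\big),\qquad z\in\Z^{d-1},
\]
and encode the weighted graph by variables $\omega_D$ as in Section~\ref{sec:aux}. The weighted graph is independent of $\xi=(\xi_i)$.

For a block $D$, consider the pairs of points $u$ on its left face and $v$ on its right face whose last $d-1$ coordinates lie in $\delta w\Z$. For each pair, clip $(S_D(u,v)-|u-v|)/\theta$ to $[-1/\delta,1/\delta]$ and round it down to $\delta\Z$. The resulting vector $X^0_D$ is a function of $\omega_D$ with at most $m_0=m_0(W,\delta)$ possible values. Put $\pi_0=\delta/m_0$. The \emph{type} $X_D$ is obtained from $X^0_D$ by replacing every value of probability less than $\pi_0$ by a fixed most likely value. Each value of $X_D$ has probability at least $\pi_0$, and $\p(X_D\ne X^0_D)\le\delta$.

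Independently for each block, let $\omega_D^1$ be an independent copy of $\omega_D$, and let $\omega^2_D$ be a conditionally independent copy of $\omega_D$ given $X_D$. For $l=1,2$, a superscript $D,l$ means that $\omega_D$ has been replaced by $\omega^l_D$. Given $\xi$, such a replacement preserves the law of the configuration. For $D\subseteq\Sigma_i$ put
\[
\Delta^l_D(a,b)=\max_{(u,v)\in\mathcal S_i(a,b)}\big(S_i^{D,l}(u,v)-S_i(u,v)\big)_+/\theta,
\]
and define the arrays
\[
U_i=\sum_{D\subseteq\Sigma_i}\Delta^1_D,\qquad V^l_i=\sum_{D\subseteq\Sigma_i}(\Delta^l_D)^2.
\]
Arrays with different $i$ are independent, whether or not we condition on $\xi$.

\emph{Step 2: resampling in one slab.} We claim that, for every fixed $\xi$, all $p\ge1$ and $l=1,2$,
\begin{equation}\label{eq:UV}
\|U_i(a,b)\|_p+\|V^l_i(a,b)\|_p\le C_p\langle a-b\rangle,
\end{equation}
with $C_p$ independent of $W$ and $\delta$. We may assume that $\mathcal S_i(a,b)\ne\emptyset$. We have $\Delta^l_D\le\zeta_i+\zeta_i^{D,l}$. Moreover, $\Delta^l_D(a,b)=0$ unless an $S_i$-optimal walk for some step in $\mathcal S_i(a,b)$ uses an edge with an endpoint in $D$. On $\mathsf G$ these walks are near-geodesics, by Lemma~\ref{lem:slab}. Let $t_Dw$ be the distance from $D$ to the axis of the tube used for \eqref{eq:zeta}. If $t_D>N$, then $D$ misses the balls $B_{2n}(u)$ and $\Delta^l_D(a,b)=0$. Otherwise Lemma~\ref{lem:tube}(i) and the bound on $\p(\mathsf G^c)$ show that $\p(\Delta^l_D(a,b)\ne0)$ decays faster than any power of $1+t_D$. By \eqref{eq:zeta} and the Cauchy--Schwarz inequality, $\|\Delta^l_D(a,b)\|_p\le C_p(1+t_D)^{-d-1}$ for every $p$. At most $C\langle a-b\rangle(1+t)^{d-1}$ blocks of $\Sigma_i$ have $t_D\le t$, so \eqref{eq:UV} follows.

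\emph{Step 3: resampling within a type.} We claim that $W$ and $\delta$ can be chosen so that, with $\xi$ random,
\begin{equation}\label{eq:small}
\|V^2_i(a,b)\|_{p_*}\le\eta\langle a-b\rangle^{9/5}\qquad\text{for all }i,a,b.
\end{equation}
By \eqref{eq:UV} there is $R=R(\eta)$ such that this holds when $\langle a-b\rangle>R$. Suppose that $\langle a-b\rangle\le R$ and $\mathcal S_i(a,b)\ne\emptyset$. Then $\|V^2_i(a,b)\|_{2p_*}\le CR$, so it suffices to make $V_i^2(a,b)$ small in probability.

Translate the tubes so that $\Tu^\circ_R$ contains both cells, and let $\eta'>0$. By Lemma~\ref{lem:tube}(i), choose $R'$ so that with probability at least $1-\eta'$ no near-geodesic between points of $\Tu^\circ_R$ leaves $\Tu_{R'}$. Choose $W$ so that, with probability at least $1-\eta'$ over $\xi_i$, the set $\Tu_{R'}\cap\Sigma_i$ lies in a single block $D$. Fix such a $\xi$. By Lemmas~\ref{lem:chain} and~\ref{lem:tube}(ii), if $\delta\le\eta'$ is small enough, then with probability at least $1-C\eta'$ the following hold both before and after $\omega_D$ is replaced by $\omega_D^2$:
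\begin{itemize}
\item $\mathsf G$ occurs and the above near-geodesics stay in $\Tu_{R'}$;
\item $\Omega_R(d\delta)\le\eta'$, and $|\Er|\le\theta/(2\delta)$ on $\Tu_R\times\Tu_R$;
\item $X_D=X^0_D$.
\end{itemize}
By the first property, only $D$ contributes to $V^2_i(a,b)$, and $S\le S_D\le S_i\le S+N^{0.46}$ between the two cells in both configurations. By the third, $X_D^0$ is unchanged by the replacement. By the second, its entries for these two cells are not clipped, and on any pair of points of the two cells $\Er$ is within $\eta'\theta$ of its value on a nearby pair of grid points of the same cells. Hence $V^2_i(a,b)\le(2\eta'+2\delta)^2$. A small enough $\eta'$ gives \eqref{eq:small}.

\emph{Step 4: summing along the chain.} For $D\subseteq\Sigma_i$ we have $(F^{D,l}-F)_+\le\theta\Delta^l_D(a^*_{i-1},a^*_i)$. By \eqref{eq:small} and Lemma~\ref{lem:greedy}, we can fix a value of $\xi$ for which
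\begin{equation}\label{eq:ES2}
\sum_D\E(F^{D,2}-F)_+^2\le C\eta Q^2.
\end{equation}
We keep this $\xi$ from now on. By \eqref{eq:UV} and Lemma~\ref{lem:greedy},
\begin{equation}\label{eq:ES1}
\sum_D\E(F^{D,1}-F)^2=2\sum_D\E(F^{D,1}-F)_+^2\le CQ^2.
\end{equation}
Put $A_i=\sum_{D\subseteq\Sigma_i}\E|F^{D,1}-F|$, so that $A_i\le2\theta\,\E U_i(a^*_{i-1},a^*_i)$. Jensen's inequality and Lemma~\ref{lem:greedy} for the arrays $U_i^{3/2}$ give $\sum_i(A_i/\theta)^{3/2}\le CK$. Therefore
\begin{equation}\label{eq:Ai}
\sum_iA_i^2\le CK^{4/3}\theta^2=CK^{1/3}Q^2.
\end{equation}

\emph{Step 5: averaging.} Let $m=\lceil K^{1/2}\rceil$. Let $F_j$ be defined like $F$, with all chains translated by $jWwe_2$, and put $\bar F=m^{-1}\sum_{j=1}^mF_j$. These translations permute the blocks of each slab and preserve the joint law of the variables $\omega_D,\omega_D^1,\omega_D^2$. By convexity, $\bar F$ satisfies \eqref{eq:ES2} and \eqref{eq:ES1}. For $D\subseteq\Sigma_i$, the numbers $\E|\bar F^{D,1}-\bar F|$ are each at most $A_i/m$, and their sum is at most $A_i$. So \eqref{eq:Ai} gives
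\[
\sum_D\|\bar F^{D,1}-\bar F\|_1^2\le CK^{-1/6}Q^2.
\]

Let $X=(X_D)_D$ and $f=\E[\bar F\mid X]$; only finitely many blocks matter. Given $X$, the $\omega_D$ are independent. The Efron--Stein inequality and \eqref{eq:ES2} therefore give $\E\Var(\bar F\mid X)\le C\eta Q^2$. Since $f-\E_Df=\E[\bar F-\bar F^{D,1}\mid X]$, inequality \eqref{eq:BR} gives
\[
\Var f\cdot\log\frac{\Var f}{CK^{-1/6}Q^2}\le\frac{CQ^2}{\pi_0}.
\]
As $\pi_0$ does not depend on $K$, we get $\Var f\le\eta Q^2$ for large $K$. Hence $\Var\bar F\le C\eta Q^2$.

Finally, the translations have length at most $2WK^{-1/4}\sqrt{NQ}$. By Lemma~\ref{lem:slab},
\[
\|\bar F-S(o,Ne_1)\|_2\le CN^{0.47}+Q\,\|\Omega_1(2WK^{-1/4})\|_2,
\]
where $\Omega_1$ is now the variable defined with $k=1$. It is bounded in $L^4$ by Lemma~\ref{lem:chain}, and it is small in probability for large $K$ by Lemma~\ref{lem:tube}(ii). So the right-hand side is at most $\sqrt\eta\,Q$ for large $K$.
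\end{proof}

A small variance makes the mean almost additive, while \eqref{eq:hyp} forbids it to double with the distance.

\begin{lemma}\label{lem:mean}
If $K$ is large enough, then $|\E\Er(o,Ne_1)|\le0.8\,Q$.
\end{lemma}

\begin{proof}
Take $k=1$, $u=-Ne_1$ and $v=Ne_1$. Put $m_1=\E\Er(o,v)$ and $m_2=\E\Er(u,v)$. The triangle inequality gives $m_2\le2m_1$. By \eqref{eq:hyp} and \eqref{eq:starcomp}, $|m_2|\le2^{3/5}Q+N^{0.001}$. Since $2^{-2/5}<0.76$, it suffices to prove that $m_2\ge2m_1-Q/100$.

Let $\eta\in(0,1)$. By Lemma~\ref{lem:tube}(i) there is $R$ such that, with probability at least $1-\eta$, a geodesic from $u$ to $v$ passes within distance one of $P=\{0\}\times[-Rw,Rw]^{d-1}$. On this event
\[
\Er(u,v)\ge\inf_{y\in P}\Er(u,y)+\inf_{y\in P}\Er(y,v)-2J.
\]
Let $\delta=\delta(R,\eta)$ be as in Lemma~\ref{lem:tube}(ii). Each point of $P$ is brought to the sphere $\partial B_N(u)$ by a displacement of at most $CR^2Q=o(w)$ parallel to $e_1$. So $P$ lies within distance $\delta w$ of a set of points $y'\in\Tu_R^\circ\cap\partial B_N(u)$ whose number is bounded in terms of $R$ and $\delta$. By isotropy each $\Er(u,y')$ has the law of $\Er(o,Ne_1)$. If $K$ is large, Lemma~\ref{lem:var} and Chebyshev's inequality show that they all exceed $m_1-\eta Q$ with probability at least $1-\eta$. Hence the first infimum is at least $m_1-2\eta Q$ with probability at least $1-2\eta$, and the same holds for the second.

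Thus $\Er(u,v)\ge2m_1-5\eta Q$ with probability at least $1-5\eta$. Since $|m_1|+\|\Er(u,v)\|_2\le CQ$, we get $m_2\ge2m_1-C\sqrt\eta\,Q$. It remains to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Put $Z=\Er(o,Ne_1)$, and let $k_0,p_0$ be as in Lemma~\ref{lem:high}. By the Cauchy--Schwarz inequality and \eqref{eq:point},
\[
\E|Z-\E Z|^{p_0}\le\|Z-\E Z\|_2\,\|Z-\E Z\|_{2p_0-2}^{p_0-1}\le C(\Var Z)^{1/2}Q^{p_0-1}.
\]
By Lemmas~\ref{lem:var} and~\ref{lem:mean} we can fix $K\ge\max\{k_0,1000\}$ such that $\|Z\|_{p_0}\le0.85\,Q$ for large $N$. Together with Lemma~\ref{lem:high} this gives $\|Z\|_*\le0.85\,Q$. By \eqref{eq:starcomp}, $\sigma(N)\le0.85\,Q+N^{0.001}\le0.9\,Q$.
\end{proof}

\end{document}
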